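\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{note}{Note}
\numberwithin{equation}{section}

\newcommand{\R}{\boldsymbol{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\negl}{O(t^{-\infty})}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Regularity Threshold for Scattering on a Weyl Chamber]
{The Regularity Threshold for the Scattering of Discrete (Pseudo)
Laplacians on a Weyl Chamber}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Weyl-group invariant weight function determines, through its
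orthogonal polynomials, commuting discrete pseudo Laplacians on the
Weyl chamber. Van Diejen computed their wave operators for analytic
factorized weights. We prove that, when the polynomials are ordered
by degree, the wave operators exist and are given by explicit
unitary operators for every positive weight, factorized or not,
with modulus of continuity $o(|\log r|^{-1/2})$. For every root
system, this fails when $o$ is replaced by $O$. As an application,
we obtain a Jacobi matrix in the Szeg\H{o} class without wave
operators, and show that the logarithmic hypothesis in a recent
theorem of Denisov and Young is sharp.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}
In an integrable quantum particle system, the outcome of a collision
is usually read off from the plane wave asymptotics of the wave
function. Ruijsenaars justified this principle for a large family of
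lattice models whose wave functions are symmetric orthogonal
polynomials \cite{rui}. Van Diejen extended the construction to all
crystallographic root systems and found the wave operators in closed
form \cite[Theorem 4.2]{die}. His theorem assumes that the
orthogonality weight factorizes over the roots into $c$-functions
that are analytic and zero-free beyond the unit circle. The wave
function then approaches plane waves exponentially fast
\cite{die2}, and the errors may be summed over all lattice sites
visited by a wave packet.

Much more is known in rank one, where the Laplacian is a Jacobi
matrix and the natural hypothesis is Szeg\H{o}'s condition on the
spectral measure. For the related CMV matrices, this condition
suffices for the existence of the wave operators
\cite[Theorem 10.7.9]{sim}. For Dirac operators it is necessary and
sufficient \cite{bes-den}. In both cases the free motion is a
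translation. For the dispersive dynamics of a Jacobi matrix, Denisov
and Young \cite{den-you} recently proved existence and completeness
under Szeg\H{o}'s condition together with the hypothesis
\begin{equation}\label{DY}
\lim_{n\to\infty}\,\log n\sum_{s=n}^{2n}|\gamma_s|^2=0
\end{equation}
on the associated Verblunsky coefficients. Their work leaves open
whether \eqref{DY} can be dropped.

In this paper we locate the regularity at which the scattering theory
breaks down, for every root system. Let the polynomials be ordered by
degree, in the sense of Section \ref{sec2.2}. We show that the wave
operators exist and are unitary for every positive Weyl-group
invariant weight with modulus of continuity
\begin{equation}\label{threshold}
o\bigl(|\log r|^{-1/2}\bigr),\qquad r\to0 .
\end{equation}
No factorization is needed, and the scattering matrix is expressed
through the spectral factor of Helson and Lowdenslager
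\cite{hel-low}. We also show that \eqref{threshold} is optimal: for
each root system and each Hamiltonian there is a weight with modulus
of continuity $O(|\log r|^{-1/2})$ for which the wave operators do
not exist. For the arbitrary orderings allowed in \cite{die}, we
replace analyticity by the condition $o(|\log r|^{-1})$.

The existence proof compares the Gram-Schmidt processes of the weight
and of a mollified weight. We split the difference dyadically in the
manner of Menshov and Rademacher (see \cite{den-moh} for an earlier
use of this device in scattering theory). A direct estimate would
cost a full logarithm. We save half of it by showing that the terms
linear in the perturbation are square-summable over the scales, using
an oscillatory integral argument of Phong and Stein \cite{pho-ste}.
The counterexample rests on a logarithmically large phase produced by
a row of bumps. This mechanism goes back to Muscalu, Tao and Thiele
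\cite{mus-tao-thi}, and Denisov used it to disprove pointwise
Szeg\H{o} asymptotics \cite{den1,den2}. Here the bumps must be
synchronized with the group velocity of a wave packet, and be
realized on a Weyl chamber.

The material is arranged as follows. Section \ref{sec2} sets up the
polynomials and the pseudo Laplacians, and Section \ref{sec3} states
the main results. Section \ref{sec4} treats slowly varying weights.
The existence of the wave operators is proved in Section \ref{sec5},
and the counterexample is built in Section \ref{sec6}. Section
\ref{sec7} contains the application to Jacobi matrices, and Appendix
\ref{appA} lists the notation.

We end the introduction by spelling out the case of rank one. Let
$\Delta(\xi)$ be even, $2\pi$-periodic, continuous and positive. Let
$J$ be the Jacobi matrix whose spectral measure, in the variable
$x=\cos\xi$, is proportional to $\Delta(\xi)\sin^2\xi\,d\xi$ on
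$(0,\pi)$, and let $J_0$ be the matrix belonging to $\Delta=1$.
Theorem \ref{wave:thm} says that $e^{itJ}e^{-itJ_0}$ converges
strongly for $t\to\pm\infty$ when $\Delta$ satisfies
\eqref{threshold}. In this special case, that also follows from
\cite{den-you}. Theorem \ref{sharp:thm} is new already here. It
provides, for any $\epsilon>0$, a weight with
$\sum_{s\geq n}|\gamma_s|^2\leq\epsilon/\log n$ for large $n$, for
which neither limit exists. Szeg\H{o}'s condition alone is therefore
not sufficient.

\section{Orthogonal Polynomials and Pseudo Laplacians}\label{sec2}
In this section we recall the construction of \cite{die}, without the
assumptions of analyticity and factorization.

\subsection{Functions on the Weyl Alcove}\label{sec2.1}
Let $\R$ be an irreducible crystallographic root system spanning an
$N$-dimensional Euclidean space. We write $W$ for the Weyl group,
$\mathcal{P}$ for the weight lattice, $\mathcal{Q}^+$ for the
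semigroup (with $0$) generated by the positive roots, $\mathbf{C}^+$
for the open dominant chamber and $\mathbf{A}$ for the alcove. Put
$\R_0=\{\alpha\in\R\mid2\alpha\notin\R\}$. We label the lattice sites
by the strictly dominant weights
\[
\Gamma=\mathcal{P}\cap\mathbf{C}^+ ,
\]
so our $\lambda$ is the $\rho+\lambda$ of \cite{die}.

Let $\T$ be the torus with characters
$e^\nu(\xi)=e^{i\ip{\nu}{\xi}}$, $\nu\in\mathcal{P}$, and Haar
measure of mass one. Norms on $\T$ are written $\|\cdot\|_p$. The
\emph{spectrum} of a function $F$ on $\T$ is the support of its
Fourier coefficients $\widehat F(\nu)$. The alcove is a fundamental
domain for $W$ in $\T$. We put $\mathcal{H}=l^2(\Gamma)$ and
$\hat{\mathcal{H}}=L^2(\mathbf{A})$, and identify the latter with the
anti-invariant functions on $\T$. With
\[
\A F=\sum_{w\in W}(-1)^w F\circ w,\qquad a_\lambda=\A e^\lambda ,
\]
the $a_\lambda$, $\lambda\in\Gamma$, form an orthonormal basis of
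$\hat{\mathcal{H}}$, and
\begin{equation}\label{coef}
\|\A F\|\leq|W|^{1/2}\|F\|_2,\qquad
(\A F,a_\mu)=\sum_{w\in W}(-1)^w\widehat F(w\mu).
\end{equation}

\subsection{Orderings}\label{sec2.2}
A linear ordering $\prec$ of $\Gamma$ is \emph{admissible} if every
element has finitely many predecessors and
$\lambda-\mu\in\mathcal{Q}^+$ implies $\mu\preceq\lambda$. The
partial orderings allowed in \cite{die} give the same orthonormal
basis as any of their admissible linear extensions, so nothing is
lost by this definition.

We call $\prec$ \emph{graded} if it is the restriction of a
translation invariant linear ordering of $\mathcal{P}$ such that, for
some $\theta\in\mathbf{C}^+$,
\[
\ip{\theta}{\mu}<\ip{\theta}{\lambda}\ \Longrightarrow\
\mu\prec\lambda .
\]
For instance, one may order by height and break ties
lexicographically. Graded orderings are admissible. For a graded
ordering, let $\sgn\nu$ be $1$, $0$ or $-1$ according as $\nu\succ0$,
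$\nu=0$ or $\nu\prec0$, and define
\[
\Theta G=\tfrac12\sum_{\nu\in\mathcal{P}}\sgn(\nu)\,\widehat G(\nu)e^\nu ,
\qquad G\in L^2(\T).
\]
If $G$ is real, then $\Theta G$ is purely imaginary. If the spectrum
of $G$ lies in $\mathcal{Q}^+\cup(-\mathcal{Q}^+)$, then $\Theta G$
is the same for all graded orderings. When $\prec$ is not graded, we
apply $\Theta$ only to such functions.

\subsection{Weight Functions}\label{sec2.3}
A \emph{weight function} is a positive $W$-invariant function
$\Delta$ on $\T$ with $\log\Delta\in L^\infty$. We measure its
regularity by
\[
\omega_p(r)=\sup_{|y|\leq r}\|\log\Delta(\cdot+y)-\log\Delta\|_p,
\qquad p=2,\infty .
\]
Its \emph{phase} and its \emph{$c$-function} are
\[
\sigma=\sigma[\Delta]=\exp(\Theta\log\Delta),\qquad
\C=\C[\Delta]=\Delta^{-1/2}\sigma .
\]
These formulas will also be used for functions that are not
invariant. They are multiplicative in $\Delta$, and we have
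$|\sigma|=1$ and
\begin{equation}\label{lip}
\|\sigma[\Delta]-\sigma[\Delta']\|_2\leq
\tfrac12\|\log\Delta-\log\Delta'\|_2 .
\end{equation}
If $\Delta$ is smooth and $q=\exp(-\frac12\int_\T\log\Delta)$, then
expanding the exponentials shows that
\begin{equation}\label{outer}
\C-q\ \text{ has spectrum}\prec0,\qquad
\Delta\C-q^{-1}\ \text{ has spectrum}\succ0 .
\end{equation}
If moreover $\log\Delta$ has spectrum in
$\mathcal{Q}^+\cup(-\mathcal{Q}^+)$, these two spectra lie in
$-\mathcal{Q}^+$ and $\mathcal{Q}^+$, respectively.

The last condition holds whenever $\Delta$ is \emph{factorized}, that
is, a product of functions of the single variables
$\ip{\alpha}{\xi}$, $\alpha\in\R$. For the weights of \cite{die},
$\C$ is the product of one-dimensional $c$-functions used there.

\subsection{Pseudo Laplacians}\label{sec2.4}
Let $\Psi_\lambda$, $\lambda\in\Gamma$, be the orthonormal basis of
$\hat{\mathcal{H}}$ obtained from the functions
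$\Delta^{1/2}a_\lambda$ by the Gram-Schmidt process in the order
$\prec$, with positive leading coefficients. Dividing $\Psi_\lambda$
by $\Delta^{1/2}$ and by the Weyl denominator gives the orthonormal
polynomials of \cite{die}. Define unitary maps
$\mathcal{H}\to\hat{\mathcal{H}}$ by
\[
Uc=\sum_\lambda c_\lambda\Psi_\lambda,\qquad
\F c=\sum_\lambda c_\lambda\overline{\Psi}_\lambda ,
\]
and let $U^{(0)}$, $\F^{(0)}$ be the maps for $\Delta=1$. Throughout,
$E$ is a real, nonconstant, $W$-invariant trigonometric polynomial.
The corresponding pseudo Laplacian and free Laplacian are
\[
L=\F^{-1}\circ E\circ\F,\qquad
L^{(0)}=(\F^{(0)})^{-1}\circ E\circ\F^{(0)} .
\]

\begin{lemma}\label{gen:lem}
If $\ip{x}{y}\neq0$, then $\partial_x\partial_yE\neq0$ on an open set
of full measure. The same holds for $\partial_xE$ if $x\neq0$.
\end{lemma}
\begin{proof}
The spectrum of $E$ contains an orbit $W\nu$ with $\nu\neq0$. By
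irreducibility, $\sum_w\ip{w\nu}{x}\ip{w\nu}{y}$ is a positive
multiple of $\ip{x}{y}$. Hence $\partial_x\partial_yE$ is a nonzero
trigonometric polynomial. For the second claim take $y=x$.
\end{proof}

\section{Time-Dependent Scattering Theory}\label{sec3}
In this section we state the existence theorem and its sharpness.

\subsection{Wave Operators and Scattering Operator}\label{sec3.1}
By Lemma \ref{gen:lem}, for almost every $\xi\in\mathbf{A}$ there are
unique $w^\pm_\xi\in W$ with
$w^\pm_\xi(\pm\nabla E(\xi))\in\mathbf{C}^+$. Put
$\sigma_\pm(\xi)=\sigma(w_\xi^\pm\xi)$.

\begin{theorem}[Wave Operators]\label{wave:thm}
Let $\Delta$ be a weight function, and assume one of the following.
\begin{itemize}
\item[(i)] The ordering is graded, and
$\omega_2(r)\,\omega_\infty(r)\,|\log r|\to0$ as $r\to0$.
\item[(ii)] The ordering is admissible, $\log\Delta$ has spectrum in
$\mathcal{Q}^+\cup(-\mathcal{Q}^+)$, and
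$\omega_\infty(r)\,|\log r|\to0$ as $r\to0$.
\end{itemize}
Then, for every $E$, the strong limits
$\Omega_\pm=\lim_{t\to\pm\infty}e^{itL}e^{-itL^{(0)}}$ exist and are
the unitary operators
\[
\Omega_\pm=\F^{-1}\circ\overline{\sigma}_\pm\circ\F^{(0)} .
\]
\end{theorem}

\begin{corollary}[Scattering Operator]\label{scat:cor}
Under the same assumptions,
\[
\Omega_+^{-1}\Omega_-=(\F^{(0)})^{-1}\circ\hat{\mathcal{S}}\circ\F^{(0)},
\qquad
\hat{\mathcal{S}}(\xi)=\frac{\C(w^+_\xi\xi)}{\C(w^-_\xi\xi)} .
\]
\end{corollary}

Since $\omega_2\leq\omega_\infty$, case (i) covers all weight
functions satisfying \eqref{threshold}. Since $\omega_\infty$ is
bounded, it also covers discontinuous ones with
$\omega_2(r)=o(|\log r|^{-1})$, such as those of bounded variation.
Case (ii) contains \cite[Theorem 4.2]{die}. Indeed, there
$\C(w^-_\xi\xi)=\C(-w^+_\xi\xi)$, so that
$\sigma_\pm=\hat{\mathcal{S}}^{\pm1/2}$.

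\subsection{Breakdown at the Threshold}\label{sec3.2}

\begin{theorem}[Sharpness]\label{sharp:thm}
For every root system, every graded ordering, every $E$ and every
$\epsilon>0$, there is a continuous weight function with
\[
\omega_\infty(r)^2\,|\log r|\leq\epsilon\qquad(0<r\leq\tfrac12)
\]
such that $e^{itL}e^{-itL^{(0)}}$ has no strong limit for
$t\to+\infty$ and none for $t\to-\infty$.
\end{theorem}

\begin{note}
For graded orderings, the two theorems identify exactly the modulus
of continuity that guarantees scattering. Three questions remain
open. We do not know whether the exponent in (ii) is optimal for
orderings that are not graded. For $N\geq2$ our counterexample is not
factorized, so factorized weights may tolerate less regularity.
Finally, for $N\geq2$ we do not know whether $\omega_\infty$ can be
replaced by $\omega_2$ in (i), as it can for Jacobi matrices by
\cite{den-you}.
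\end{note}

Both theorems will be proved in terms of the unitary operators
\[
Z_t=Z_t[\Delta]=e^{-itE}\,U(U^{(0)})^{-1}e^{itE}
\]
in $\hat{\mathcal{H}}$. The definitions give
\[
\F e^{itL}e^{-itL^{(0)}}(\F^{(0)})^{-1}\phi=\overline{Z_t\overline\phi}.
\]
Theorem \ref{wave:thm} thus asserts that $Z_t\to\sigma_\pm$ strongly.
Replacing $E$ by $-E$ reverses time, so we may restrict attention to
$t\to+\infty$.

\section{Plane Wave Asymptotics for Slowly Varying Weights}\label{sec4}
In this section we describe the wave functions of weights that vary
on a scale much longer than $1/t$. From now on $t$ is large, and
\[
n=\lfloor t^{1/(10N+10)}\rfloor,\qquad D=t^{1/5}.
\]
Implied constants may depend on the fixed data, but not on $t$. A
quantity is \emph{negligible}, written $\negl$, if it is $O(t^{-k})$
for every $k$, uniformly in all auxiliary parameters.

\subsection{A Criterion for the Wave Function}\label{sec4.1}
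We say that $\nu\in\mathcal{P}$ lies \emph{below} (\emph{above})
$\lambda\in\Gamma$ if either $a_\nu=0$, or $\nu\in W\mu$ for some
$\mu\in\Gamma$ with $\mu\prec\lambda$ ($\mu\succ\lambda$). The next
lemma is a stable form of the triangularity argument of
\cite{rui,die2}.

\begin{lemma}\label{rec:lem}
Let $F\in L^2(\T)$ and $q>0$. Suppose that, up to errors of
$L^2$-norm at most $\delta$, the function $(F-q)e^\lambda$ has
spectrum below $\lambda$ and $(\Delta F-q^{-1})e^\lambda$ has
spectrum above $\lambda$. Then
\[
\|\Psi_\lambda-\A(\Delta^{1/2}Fe^\lambda)\|\leq C\delta ,
\]
where $C$ depends only on $|W|$ and $\|\log\Delta\|_\infty$.
\end{lemma}
\begin{proof}
The function $\A(\Delta^{1/2}Fe^\lambda)$ is within $C\delta$ of two
functions of the form
\[
u_1=\Delta^{1/2}\Bigl(qa_\lambda+\sum_{\mu\prec\lambda}x_\mu a_\mu\Bigr),
\qquad
u_2=\Delta^{-1/2}\Bigl(q^{-1}a_\lambda+\sum_{\mu\succ\lambda}y_\mu a_\mu\Bigr).
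\]
Let $q_\lambda>0$ be the leading coefficient of $\Psi_\lambda$. In
the basis $\Psi_\mu$, the coefficients of $u_1$ vanish for
$\mu\succ\lambda$ and those of $u_2$ vanish for $\mu\prec\lambda$. At
$\mu=\lambda$ they equal $q/q_\lambda$ and $q_\lambda/q$. Hence both
$\|u_1-(q/q_\lambda)\Psi_\lambda\|$ and
$|q/q_\lambda-1|\leq|q/q_\lambda-q_\lambda/q|$ are at most
$\|u_1-u_2\|$.
\end{proof}

\subsection{Localization}\label{sec4.2}
A function $F$ on $\T$, depending on $t$, is called \emph{slow} if
$\|\partial^mF\|_\infty\leq C_mt^{|m|/10}$ for all multi-indices $m$.
Products of slow functions are slow, and a slow function satisfies
\[
\sum_{|\nu|>t^{3/20}}|\widehat F(\nu)|=\negl .
\]
A real function $G$ is called \emph{$n$-smooth} if
$\|\partial^mG\|_\infty\leq C_mn^{|m|}$ for all $m$. Then
$|\widehat G(\nu)|\leq C_k(1+|\nu|/n)^{-k}$ for all $k$, whence
$\|\partial^m\Theta G\|_\infty\lesssim n^{|m|+N}\leq t^{|m|/10}$ for
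$|m|\geq1$. As $\Theta G$ is imaginary, it follows that $e^G$,
$\sigma[e^G]$ and $\C[e^G]$ are slow.

We call $\kappa\in\Gamma$ \emph{deep} if its distance to the walls of
$\mathbf{C}^+$ exceeds $D$. For $K\subset\Gamma$, let $Q_K$ be the
projection of $\mathcal{H}$ onto $l^2(K)$.

\begin{lemma}\label{slow:lem}
Let $\Delta_n$ be a weight function with $n$-smooth logarithm. If the
ordering is not graded, assume that $\log\Delta_n$ has spectrum in
$\mathcal{Q}^+\cup(-\mathcal{Q}^+)$. Let $\Psi^n_\kappa$, $U_n$ and
$\sigma_n$ be the objects associated with $\Delta_n$.
\begin{itemize}
\item[(a)] If $\kappa$ is deep, then
$\|\Psi^n_\kappa-\A(\sigma_ne^\kappa)\|=\negl$.
\item[(b)] If $K\subset\Gamma$ has $O(t^N)$ elements and
$F\in L^2(\T)$, then
\[
\|Q_KU_n^*\A F\|^2\lesssim\sum_{w\in W}\
\sum_{\mu\in\Gamma,\ \mathrm{dist}(\mu,K)\leq D}
\bigl|\widehat{\Delta_n^{1/2}F}(w\mu)\bigr|^2+\negl\|F\|_2^2 .
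\]
\end{itemize}
\end{lemma}
\begin{proof}
(a) Apply Lemma \ref{rec:lem} with $F=\C[\Delta_n]$. Both $F$ and
$\Delta_nF$ are slow, and $\kappa+\nu\in\Gamma$ for $|\nu|\leq D$, so
\eqref{outer} gives the hypotheses with negligible $\delta$.

(b) We use the decay of inverses of band matrices, as in
\cite{dem-mos-smi}. Write
$\Psi_\kappa^n=\Delta_n^{1/2}\sum_\mu p_{\mu\kappa}a_\mu$. The matrix
$p=(U^{(0)})^*\Delta_n^{-1/2}U_n$ is bounded. Let $G_\kappa$ be the
Gram matrix of the functions $\Delta_n^{1/2}a_\mu$,
$\mu\preceq\kappa$. Its eigenvalues are bounded away from $0$ and
$\infty$. The column $p_{\cdot\kappa}$ is the last column of
$G_\kappa^{-1}$, multiplied by the bounded factor
$(G_\kappa^{-1})_{\kappa\kappa}^{-1/2}$.

Truncating the Fourier series of $\Delta_n$ at $|\nu|\leq t^{3/20}$
changes $G_\kappa$ negligibly in norm. Since
$|\mu'-w\mu|\geq|\mu'-\mu|$ for dominant $\mu,\mu'$, the new matrix
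has no entries with $|\mu'-\mu|>t^{3/20}$. Its inverse is given by a
geometrically convergent Neumann series, which we cut off after
$\lfloor t^{1/20}\rfloor$ terms. This shows that
$\sum_{|\mu-\kappa|>D}|p_{\mu\kappa}|^2$ is negligible. The claim now
follows from $U_n^*\A F=p^*(U^{(0)})^*\A(\Delta_n^{1/2}F)$ and
\eqref{coef}.
\end{proof}

\section{Stationary Phase Analysis}\label{sec5}
In this section we prove Theorem \ref{wave:thm}.

\subsection{Wave Packets}\label{sec5.1}
Let $g$ be smooth and supported in a closed ball $B\subset\T$ that
lies inside an open alcove and on which $\nabla E\in\mathbf{C}^+$. In
case (i) we also require that
\begin{equation}\label{nondeg}
\partial_\theta\partial_{\theta-w\theta}E\neq0\quad\text{on } B,
\qquad\text{for all } w\neq1 .
\end{equation}
Since $\ip{\theta}{\theta-w\theta}>0$ for $w\neq1$, Lemma
\ref{gen:lem} shows that such functions $\A g$ span a dense subspace
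of $\hat{\mathcal{H}}$. Moreover $\sigma_+\A g=\A(\sigma g)$. Put
\[
f=e^{itE}g,\qquad\varepsilon_p=\omega_p(1/n).
\]
As $\log n\asymp\log t$ and $\varepsilon_2\leq\varepsilon_\infty$,
the theorem is a consequence of the following estimate.

\begin{proposition}[Asymptotics of Wave Packets]\label{main:prp}
Up to a negligible term,
\[
\|Z_t\A g-\A(\sigma g)\|\lesssim
\begin{cases}
\varepsilon_2\sqrt{\log t}+\varepsilon_2\,\varepsilon_\infty\log t
&\text{in case (i)},\\
\varepsilon_\infty\log t&\text{in case (ii)}.
\end{cases}
\]
\end{proposition}

We start with a reduction. Let $\mathbf{V}\subset\mathbf{C}^+$ be a
compact neighborhood of $\nabla E(B)$, and let
$\Lambda=\mathcal{P}\cap t\mathbf{V}$. This set consists of $O(t^N)$
deep weights. Integration by parts gives
$\sum_{\lambda\notin\Lambda}|\widehat f(\lambda)|=\negl$. Let
$c\in\mathcal{H}$ be the restriction of $\widehat f$ to $\Lambda$.

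Let $\log\Delta_n$ be the convolution of $\log\Delta$ with a smooth,
radial, nonnegative mollifier at scale $1/n$, supported in
$|y|\leq1/n$. It is invariant and $n$-smooth, and its spectrum is
contained in that of $\log\Delta$. The function
$\eta=\Delta/\Delta_n-1$ satisfies $\|\eta\|_p\lesssim\varepsilon_p$,
and $\|\sigma_n-\sigma\|_2\lesssim\varepsilon_2$ by \eqref{lip}.
Lemma \ref{slow:lem}(a) gives
\begin{equation}\label{Un}
U_n(mc)=\A\Bigl(\sigma_n\sum_\nu m(\nu)\widehat f(\nu)e^\nu\Bigr)+\negl
\end{equation}
for every bounded function $m$ on $\mathcal{P}$. Introduce the
matrices
\[
X=U^*(1+\eta)^{1/2}U_n,\qquad H=U_n^*\,\eta\,U_n .
\]
Then $X^*X=1+H$ and $\|H\|\lesssim\varepsilon_\infty$, while $X$ and
$X^{-1}$ are bounded uniformly in $t$. By the Gram-Schmidt
construction, $X_{\kappa\lambda}=0$ for $\kappa\succ\lambda$, and
$X_{\lambda\lambda}>0$. We have
$e^{itE}Z_t\A g=Uc+\negl$. By \eqref{Un} with $m=1$, the function
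$UXc=(1+\eta)^{1/2}U_nc$ is within $O(\varepsilon_2)+\negl$ of
$\A(\sigma f)$. Therefore
\begin{equation}\label{red}
\|Z_t\A g-\A(\sigma g)\|\lesssim\|Xc-c\|+\varepsilon_2+\negl .
\end{equation}

\subsection{Perturbation of the Gram-Schmidt Process}\label{sec5.2}

\begin{lemma}\label{gs:lem}
Let $K$ be a finite interval of $(\Gamma,\prec)$, and let
$u\in\mathcal{H}$ be supported on elements that succeed all of $K$.
Then
\[
\|Q_KXu\|\lesssim\|Q_KHu\|+\varepsilon_\infty\|Hu\| .
\]
Moreover, $|X_{\lambda\lambda}-1|\lesssim\varepsilon_2+\negl$ for
$\lambda\in\Lambda$.
\end{lemma}
\begin{proof}
Put $y=Xu$, and use the subscript $-$ for the set of elements
preceding $K$. From $X^*y=u+Hu$, $X^*X=1+H$ and triangularity we get
\[
X_{--}^*y_-=(Hu)_-,\qquad X_{--}^*X_{-K}=H_{-K},\qquad
X_{KK}^*y_K+X_{-K}^*y_-=(Hu)_K .
\]
The inverses of $X_{--}$ and $X_{KK}$ are blocks of $X^{-1}$, so they
are uniformly bounded. The first two identities give
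$\|y_-\|\lesssim\|Hu\|$ and $\|X_{-K}\|\lesssim\|H\|$. The third then
gives the first claim.

The bound on $y_-$, applied to the unit vector at $\lambda$, gives
$\sum_{\kappa\prec\lambda}|X_{\kappa\lambda}|^2\lesssim
\|\eta\Psi^n_\lambda\|^2$. Also
$X_{\lambda\lambda}^2=1+H_{\lambda\lambda}-
\sum_{\kappa\prec\lambda}|X_{\kappa\lambda}|^2$, and
$|H_{\lambda\lambda}|\leq\|\eta\Psi^n_\lambda\|\lesssim
\varepsilon_2+\negl$ by Lemma \ref{slow:lem}(a).
\end{proof}

In view of \eqref{red}, it remains to estimate $X'c$, where $X'$ is
the off-diagonal part of $X$.

Case (ii) is now immediate from the logarithmic bound for triangular
truncation \cite{kwa-pel}, which we recall. Since $(X^*)^{-1}$ is
lower triangular, $X'$ is the strictly upper triangular part of
$X-(X^*)^{-1}=(X^*)^{-1}H$, a matrix of norm $O(\varepsilon_\infty)$.
Put $j(\kappa)=\#\{\lambda\in\Lambda\mid\lambda\preceq\kappa\}$. For
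$\lambda\in\Lambda$, we have $\kappa\prec\lambda$ if and only if
$j(\kappa)<j(\lambda)$. Sort these pairs by the highest binary digit
in which $j(\kappa)$ and $j(\lambda)$ differ. This writes
$X'Q_\Lambda$ as a sum of $O(\log t)$ matrices, each an orthogonal
sum of blocks of $(X^*)^{-1}H$. Hence
$\|X'c\|\lesssim\varepsilon_\infty\log t$. For the rest of the
section we consider case (i).

\subsection{Oscillatory Integrals}\label{sec5.3}
We first represent the ordering by a linear function. Choose an
initial segment $S=\{\kappa\in\Gamma\mid\ip{\theta}{\kappa}\leq Ct\}$
containing $\Lambda$. Its diameter is at most $C't$. No nontrivial
nonnegative integer combination of weights $\nu\succ0$ vanishes. By
Gordan's alternative, the polyhedron
\[
\{x\mid\ip{x}{\nu}\geq1\text{ for all }\nu\succ0
\text{ with }|\nu|\leq C't\}
\]
is therefore nonempty. It has a vertex $x$, and $|x|=O(t^{N-1})$ by
Cramer's rule. Put $\theta'=\theta+t^{-N}x$ and
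$h(\nu)=\ip{\theta'}{\nu}$. Then $|\theta'-\theta|=O(1/t)$, so
\eqref{nondeg} holds uniformly for $\theta'$, and
\begin{equation}\label{sep}
h(\lambda)-h(\kappa)\geq t^{-N}\qquad
(\kappa,\lambda\in S,\ \kappa\prec\lambda).
\end{equation}

Fix a smooth function $\chi$ supported in $[\frac12,2]$. For $\ell>0$
and $x\in\mathbb{R}$ put
\[
f^{\ell,x}=\sum_\nu\chi\Bigl(\frac{h(\nu)-x}{\ell}\Bigr)\widehat f(\nu)e^\nu .
\]
For $w\in W$, $v\in L^\infty(\T)$ and $\varrho>0$ put
\[
J_\ell(w,v,\varrho)=\frac1\ell\int_{\mathbb{R}}\
\sum_{\nu:\ |h(w^{-1}\nu)-x|\leq\varrho}
\bigl|\widehat{vf^{\ell,x}}(\nu)\bigr|^2\,dx .
\]
Sums over $\ell$ will always run over powers of $2$.

\begin{lemma}\label{osc:lem}
The following estimates hold.
\begin{itemize}
\item[(a)] $\ell^{-1}\int|f^{\ell,x}(\xi)|^2dx\lesssim1$ for all
$\xi$ and $\ell$.
\item[(b)] $\sum_{\ell\geq1}J_\ell(w,v,\ell/3)\lesssim\|v\|_2^2$. For
$w=1$, the sum may be taken over all $\ell>0$.
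\item[(c)] If $w\neq1$ and $\ell,\varrho\lesssim D$, then
$J_\ell(w,v,\varrho)\lesssim D^2t^{-1}\|v\|_2^2$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $\chi(y/\ell)=\int k_\ell(u)e^{iuy}du$, where
$k_\ell(u)=\ell k(\ell u)$ and $k$ is a Schwartz function. Then
\begin{equation}\label{flx}
f^{\ell,x}(\xi)=\int k_\ell(u)e^{-iux}f(\xi+u\theta')\,du ,
\end{equation}
and (a) follows from Plancherel's theorem in $x$.

\emph{Step 1: a bilinear operator.} For any smooth compactly
supported $\chi_0$, define $T^w_{\ell,\chi_0}v$ by the Fourier
coefficients
\[
\nu\mapsto\sum_\lambda\widehat v(\nu-\lambda)\widehat f(\lambda)\,
\chi_0\Bigl(\frac{h(\lambda)-h(w^{-1}\nu)}{\ell}\Bigr).
\]
We claim that
\begin{align}
\|T^w_{\ell,\chi_0}v\|_2&\lesssim\ell\,t^{-1/2}\|v\|_2
&&(w\neq1,\ \ell\geq1),\label{T1}\\
\sum_{\ell\geq\sqrt t}\|T^w_{\ell,\chi_0}v\|_2^2&\lesssim\|v\|_2^2
&&(\supp\chi_0\subset[\tfrac16,3]).\label{T2}
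\end{align}
The constants depend on $\chi_0$ only through its support and
finitely many derivatives.

Let $k^0_\ell$ be the kernel associated with $\chi_0$ as above. Put
$\theta_1=w\theta'$ and $\theta_2=\theta'-w\theta'$. Then
\[
T^w_{\ell,\chi_0}v(\xi)=\int k^0_\ell(u)\,v(\xi-u\theta_1)\,f(\xi+u\theta_2)\,du .
\]
This operator acts separately on each line $\xi_0+\mathbb{R}\theta_1$,
with kernel
\[
k^0_\ell(x-y)\,g(\xi_0+x\theta'-y\theta_2)\,e^{it\Phi(x,y)},\qquad
\Phi(x,y)=E(\xi_0+x\theta'-y\theta_2).
\]
It suffices to prove \eqref{T1} and \eqref{T2} for these kernels on
$L^2(\mathbb{R})$, uniformly in $\xi_0$. Indeed, one then applies the
result to the restriction of $v$ to a long segment, averages over
$\xi_0\in\T$, and lets the length tend to infinity.

For \eqref{T1} we use H\"ormander's lemma \cite{hor}. It states that
if $A$ is supported in a square of side at most $1$ on which
$|\phi_{xy}|\geq c_0>0$, with $\phi$ real, then the operator with
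kernel $Ae^{i\mu\phi}$ has norm at most $C\mu^{-1/2}\|A\|_{C^2}$. Here
$C$ depends only on $c_0$ and $\|\phi_{xy}\|_{C^2}$. Rescale $x$ and
$y$ by $\ell$, and take $\mu=t/\ell^2$ and
$\phi(x,y)=\ell^2\Phi(x/\ell,y/\ell)$. Then $\phi_{xy}$ and its
derivatives are uniformly bounded, and $|\phi_{xy}|$ is bounded below
near the support of the amplitude, by \eqref{nondeg}. Cut the kernel
smoothly into squares of a fixed small size. A square at distance $d$
from the diagonal contributes $O(\mu^{-1/2}(1+d)^{-2})$. Summing over
the squares by Schur's test gives \eqref{T1}.

For \eqref{T2} we follow \cite{pho-ste}. Let $\Phi_1$ be a primitive
of $z\mapsto\Phi_y(z,z)$. Then
\[
\Phi(x,y)=\Phi(x,x)-\Phi_1(x)+\Phi_1(y)+O(|x-y|^2).
\]
Hence the kernel equals
\[
m(x)\,k^0_\ell(x-y)\,e^{it\Phi_1(y)}
+O\bigl(|k^0_\ell(x-y)|\,(t|x-y|^2+|x-y|)\bigr),
\]
where $m$ is bounded and independent of $\ell$. The main terms
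satisfy \eqref{T2} by Plancherel's theorem, because the dyadic
dilates of $\chi_0$ have bounded overlap. The error terms have norm
$O(t\ell^{-2}+\ell^{-1})$, which is square-summable over
$\ell\geq\sqrt t$.

\emph{Step 2: proof of (b).} The substitution
$x=h(w^{-1}\nu)+z\ell$ gives
\[
J_\ell(w,v,\ell/3)=\int_{|z|\leq1/3}\|T^w_{\ell,\chi(\cdot-z)}v\|_2^2\,dz .
\]
For $w\neq1$, use \eqref{T1} when $\ell<\sqrt t$ and \eqref{T2}
otherwise. For $w=1$, the function $T^1_{\ell,\chi_0}v$ is the product
of $f$ and $\sum_\nu\chi_0(-h(\nu)/\ell)\widehat v(\nu)e^\nu$, so
Plancherel's theorem suffices.

\emph{Step 3: proof of (c).} Only coefficients $\widehat f(\lambda)$
with $|h(\lambda)-h(w^{-1}\nu)|\leq\varrho+2\ell$ contribute to
$J_\ell$. Choose $\ell_1\asymp D$ with $\ell_1\geq\varrho+2\ell$, and
$\chi_0=1$ on $[-1,1]$. We may insert the factor
$\chi_0((h(\lambda)-h(w^{-1}\nu))/\ell_1)$, and then drop the
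restriction on $\nu$. By \eqref{flx} and Plancherel's theorem in $x$,
\[
J_\ell(w,v,\varrho)\lesssim\frac1\ell\int|k_\ell(u)|^2\,
\|T^{w,u}_{\ell_1,\chi_0}v\|_2^2\,du ,
\]
where $T^{w,u}$ is defined like $T^w$ with $f(\cdot+u\theta')$ in
place of $f$. The two operators are conjugate by a translation, so
\eqref{T1} gives (c).
\end{proof}

\subsection{Proof of Proposition \ref{main:prp}}\label{sec5.4}
Choose a smooth $\psi$ supported in $(\frac12,2)$ with
$\sum_\ell\psi(y/\ell)=1$ for $y>0$. By \eqref{sep}, we have
$X'c=\sum_\ell y_\ell$, where $\ell$ runs through $O(\log t)$ values
with $t^{-N}\lesssim\ell\lesssim t$, and
\[
y_\ell(\kappa)=\sum_\lambda X_{\kappa\lambda}\,
\psi\Bigl(\frac{h(\lambda)-h(\kappa)}{\ell}\Bigr)c_\lambda ,
\qquad\kappa\in S .
\]
Put $c^{\ell,x}_\lambda=\chi((h(\lambda)-x)/\ell)c_\lambda$ and
$K_x=\{\kappa\in S\mid|h(\kappa)-x|\leq\ell/4\}$. For $\chi=\psi$,
the number $y_\ell(\kappa)$ is the value at $x=h(\kappa)$ of the
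function $x\mapsto(Xc^{\ell,x})_\kappa$. The Sobolev inequality on
the interval $|x-h(\kappa)|\leq\ell/4$ therefore gives
\[
\|y_\ell\|^2\lesssim\sum_{\chi\in\{\psi,\psi'\}}\frac1\ell
\int\|Q_{K_x}Xc^{\ell,x}\|^2dx .
\]
Here and below $x$ ranges over an interval of length $O(t)$, so
negligible errors remain negligible after integration.

The set $K_x$ is an interval of the ordering, and it precedes the
support of $c^{\ell,x}$. Thus Lemma \ref{gs:lem} applies. By
\eqref{Un},
\[
Hc^{\ell,x}=U_n^*\A(\eta\sigma_nf^{\ell,x})+\negl ,
\]
and Lemma \ref{osc:lem}(a) gives
$\ell^{-1}\int\|\eta f^{\ell,x}\|_2^2dx\lesssim\varepsilon_2^2$.
Consequently
\begin{equation}\label{yl}
\|y_\ell\|\lesssim b_\ell+\varepsilon_\infty\varepsilon_2+\negl,\qquad
b_\ell^2=\sum_\chi\frac1\ell\int\|Q_{K_x}U_n^*\A(\eta\sigma_nf^{\ell,x})\|^2dx .
\end{equation}
We will show that
\begin{equation}\label{sq}
\sum_\ell b_\ell^2\lesssim\varepsilon_2^2+\negl .
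\end{equation}
Put $v=\Delta_n^{1/2}\eta\sigma_n$, fix a constant
$C_1\geq12|\theta'|$, and suppress the sum over $\chi$.

\emph{Coarse scales: $\ell\geq C_1D$.} If $\mu$ is within $D$ of
$K_x$, then $|h(\mu)-x|\leq\ell/3$. Lemma \ref{slow:lem}(b) gives
$b_\ell^2\lesssim\sum_wJ_\ell(w,v,\ell/3)+\negl$. By Lemma
\ref{osc:lem}(b), these scales contribute $O(\varepsilon_2^2)$.

\emph{Fine scales: $\ell<C_1D$.} We split $K_x$ into its deep
elements and the rest. For deep $\kappa$, Lemma \ref{slow:lem}(a)
shows that
\[
(\A(\eta\sigma_nf^{\ell,x}),\Psi^n_\kappa)=
\sum_w(-1)^w\,\widehat{v_wf^{\ell,x}}(w\kappa)+\negl,\qquad
v_w=\eta\,\sigma_n\,\overline{\sigma_n\circ w^{-1}} .
\]
The deep elements thus contribute at most a constant times
$\sum_wJ_\ell(w,v_w,\ell/3)$ to $b_\ell^2$. By Lemma
\ref{osc:lem}(b), the terms with $w=1$ sum over $\ell$ to
$O(\varepsilon_2^2)$. By Lemma \ref{osc:lem}(c), each other term is
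$O(D^2t^{-1}\varepsilon_2^2)$.

For the remaining $\kappa$ we use Lemma \ref{slow:lem}(b). The
weights $\mu$ that occur satisfy $|h(\mu)-x|\lesssim D$, and each lies
within $2D$ of a wall. If $r_\alpha$ is the reflection in that wall,
then also $|h(r_\alpha\mu)-x|\lesssim D$. Hence the coefficient at
$w\mu$ is counted in $J_\ell(w,v,CD)$ if $w\neq1$, and in
$J_\ell(r_\alpha,v,CD)$ if $w=1$. By Lemma \ref{osc:lem}(c), these
$\kappa$ also contribute $O(D^2t^{-1}\varepsilon_2^2)$ at each scale.

Since $D^2t^{-1}\log t\to0$, this proves \eqref{sq}. Summing
\eqref{yl} over $\ell$ with the Cauchy-Schwarz inequality gives
\[
\|X'c\|\lesssim\varepsilon_2\sqrt{\log t}+
\varepsilon_2\varepsilon_\infty\log t+\negl .
\]
Together with \eqref{red} and Lemma \ref{gs:lem}, this proves
Proposition \ref{main:prp}, and hence Theorem \ref{wave:thm}. \qed

\section{Resonant Weight Functions}\label{sec6}
In this section we prove Theorem \ref{sharp:thm}. We first construct
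a small perturbation that shifts the phase of one wave packet by a
fixed amount at one large time $t$.

\subsection{The Resonant Factor}\label{sec6.1}
Fix $\alpha\in\R_0^+$ and put $s=\partial_{\alpha^\vee}E$. Since
$\ip{\theta}{\alpha}>0$, Lemma \ref{gen:lem} provides a point
$\xi_0\in\T$ inside an open alcove such that
\begin{itemize}
\item $\nabla E(\xi_0)\in\mathbf{C}^+$;
\item $\ip{\nabla E(\xi_0)}{\beta^\vee}\neq s(\xi_0)$ for
$\beta\in\R_0^+\setminus\{\alpha\}$;
\item $\partial_\theta s(w\xi_0)\neq0$ for all $w\in W$.
\end{itemize}
Choose a small closed ball $\mathbf{V}\subset\mathbf{C}^+$ centered
at $\nabla E(\xi_0)$ and a bounded open interval
$I\supset\ip{\mathbf{V}}{\alpha^\vee}$, such that
$\overline I\subset(0,\infty)$ is disjoint from
$\ip{\mathbf{V}}{\beta^\vee}$ for
$\beta\in\R_0^+\setminus\{\alpha\}$. Choose a closed ball $B$ around
$\xi_0$, inside the open alcove, such that $\nabla E(B)$ is interior
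to $\mathbf{V}$ and $\partial_\theta s\neq0$ on every $wB$.

Let $\zeta$ and $g\neq0$ be smooth and supported in $B$, with
$0\leq\zeta\leq1$ and $\zeta=1$ on $\supp g$. Let
$b\in C_0^\infty(0,1)$ be nonnegative, with $\int b^2=2\pi$. Fix
$0<\tau\leq1$ and put
\[
\varepsilon=(\tau/\log n)^{1/2}.
\]
For each pair $p=(w,j)$ with $w\in W$ and $j\in\mathbb{Z}\cap nI$,
let $\beta_p$ be the positive root among $\pm w^{-1}\alpha$, and set
\begin{gather*}
G_p(\xi)=\varepsilon\,\zeta(w\xi)\,b(ns(w\xi)-j),\qquad
r_p=(1-e^{-G_p^2})^{1/2},\\
m_p=\lfloor tj/n\rfloor,\qquad z_p=e^{-m_p\beta_p}.
\end{gather*}
The functions $r_p$ are $n$-smooth and have disjoint supports. We
define
\[
\Upsilon_t=\prod_p\frac{1-r_p^2}{|1-r_pz_p|^2}
=1+\sum_p\sum_{l\geq1}r_p^l\,(z_p^l+z_p^{-l}).
\]
This is a smooth weight function. For large $t$ it satisfies
\begin{equation}\label{size}
\|\log\Upsilon_t\|_\infty\leq C\varepsilon,\qquad
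\|\nabla\log\Upsilon_t\|_\infty\leq C\varepsilon t ,
\end{equation}
with $C$ independent of $\tau$.

\begin{proposition}[Anomalous Phase]\label{phase:prp}
Let $\Delta_0$ be a fixed smooth weight function, and let $\varsigma$
be the sign of $\partial_\theta s$ on $B$. Then
\[
\lim_{t\to+\infty}Z_t[\Delta_0\Upsilon_t]\,\A g
=e^{-i\varsigma\tau}\A(\sigma[\Delta_0]\,g).
\]
\end{proposition}

The proof occupies the next two subsections, in which
$\Delta=\Delta_0\Upsilon_t$.

\subsection{The Wave Function Between Resonances}\label{sec6.2}
Fix a small $d>0$. For $k\in\mathbb{Z}$ let
\[
\Gamma_k=\{\lambda\in\mathcal{P}\cap t\mathbf{V}\mid
k+d\leq\tfrac nt\ip{\lambda}{\alpha^\vee}\leq k+1-d\} .
\]
For $\lambda\in\Gamma_k$ and all $p$ we have
\begin{equation}\label{gap}
|\ip{\lambda}{\beta_p^\vee}-m_p|\gtrsim t/n .
\end{equation}
The set $O_k=\{p\mid m_p<\ip{\lambda}{\beta_p^\vee}\}$ does not depend
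on $\lambda\in\Gamma_k$. If $\beta_p=\alpha$, then $p=(w,j)$ belongs
to $O_k$ precisely when $j\leq k$. If $\beta_p\neq\alpha$, membership
does not depend on $k$. Put
\[
\Xi_k=\prod_{p\in O_k}(1-r_p^2)=\exp\Bigl(-\sum_{p\in O_k}G_p^2\Bigr),\qquad
F_k=\C[\Delta_0\Xi_k]\Bigl(1-\sum_{p\in O_k}r_pz_p\Bigr).
\]

\begin{lemma}\label{res:lem}
For $\lambda\in\Gamma_k$ we have
$\|\Psi_\lambda-\A(\Delta^{1/2}F_ke^\lambda)\|=\negl$.
\end{lemma}
\begin{proof}
We verify the hypotheses of Lemma \ref{rec:lem}. Since the $r_p$ have
disjoint supports,
\[
\Delta F_k=\Delta_0\,\C[\Delta_0\Xi_k]\Bigl(\Xi_k
+\sum_{p\in O_k}\sum_{l\geq1}(1-r_p^2)r_p^lz_p^{-l}
+\sum_{p\notin O_k}\sum_{l\neq0}r_p^{|l|}z_p^l\Bigr).
\]
The logarithm of $\Delta_0\Xi_k$ is $n$-smooth, and the functions
$2^{l/2}r_p^l$ are slow uniformly in $p$ and $l\geq1$. So, with
negligible total error, we may truncate to $|\nu|\leq D$ the Fourier
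series of the coefficient of each power of $z_p$ in $F_k$ and in
$\Delta F_k$.

The terms without $z_p$ are $\C[\Delta_0\Xi_k]$ and
$\Delta_0\Xi_k\C[\Delta_0\Xi_k]$. They have the required form by
\eqref{outer}, since $\lambda$ is deep. The other terms, multiplied
by $e^\lambda$, have spectrum within $D$ of a point
$\lambda-m\beta$, where $\beta=\beta_p$. Put
$M=\ip{\lambda}{\beta^\vee}$. By \eqref{gap} and $m_p\asymp t$, there
is an $m_0\asymp t/n$ such that $m_0\leq m\leq M-m_0$ for the terms
of $F_k$, while $m\leq-m_0$ or $m\geq M+m_0$ for those of
$\Delta F_k$.

The function $\|\nu\|_\theta=\max_w\ip{w\theta}{\nu}$ is convex and
Lipschitz. It equals $\ip{\theta}{\mu}$ for the dominant
$\mu\in W\nu$. Hence $\nu$ is below $\lambda$ if
$\|\nu\|_\theta<\|\lambda\|_\theta$, and above $\lambda$ if
$\|\nu\|_\theta>\|\lambda\|_\theta$. Now
\[
m\mapsto\|\lambda-m\beta\|_\theta-\|\lambda\|_\theta
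\]
is convex and symmetric under $m\mapsto M-m$. It equals
$-m\ip{\theta}{\beta}$ for $|m|\leq m_0$, because $\lambda$ is at
distance $\asymp t$ from the walls. It is therefore at most
$-m_0\ip{\theta}{\beta}$ on $[m_0,M-m_0]$, and at least
$m_0\ip{\theta}{\beta}$ outside $(-m_0,M+m_0)$. Since $D=o(m_0)$, the
remaining terms of $F_ke^\lambda$ have spectrum below $\lambda$, and
those of $\Delta F_ke^\lambda$ have spectrum above $\lambda$.
\end{proof}

\subsection{Proof of Proposition \ref{phase:prp}}\label{sec6.3}
Let $0\leq\varphi\leq1$ be smooth, supported in $[2d,1-2d]$ and equal
to $1$ on $[3d,1-3d]$. Put $g_k=g\,\varphi(ns-k)$. These functions
have disjoint supports, and $O(n)$ of them are nonzero. As
$\nabla s\neq0$ on $B$,
\begin{equation}\label{rest}
\limsup_{t\to\infty}\Bigl\|g-\sum_kg_k\Bigr\|_2^2\leq Cd ,
\end{equation}
with $C$ independent of $d$. For $\lambda\notin\Gamma_k$ we have
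$|t\nabla E-\lambda|\gtrsim(t+|\lambda|)/n$ on $\supp g_k$. Each
integration by parts thus gains a factor $n^2/(t+|\lambda|)$, so the
Fourier coefficients of $e^{itE}g_k$ outside $\Gamma_k$ have a
negligible sum. Lemma \ref{res:lem} yields
\begin{equation}\label{Zgk}
Z_t\A g_k=\A(\Delta^{1/2}F_kg_k)+\negl .
\end{equation}
Moreover, uniformly on $\T$,
\begin{equation}\label{Fk}
\Delta^{1/2}F_k=\sigma[\Delta_0]\,\sigma[\Xi_k]\,(1+O(\varepsilon)).
\end{equation}

It remains to compute $\sigma[\Xi_k]$ on $\supp g_k$. Write
$\zeta_w=\zeta\circ w$ and $s_w=s\circ w$. The description of $O_k$
gives
\[
-\log\Xi_k=\varepsilon^2\Bigl(Y+\sum_{w:\ w\alpha=\pm\alpha}
\zeta_w^2\,B_k(s_w)\Bigr),\qquad
B_k(x)=\sum_{j\in\mathbb{Z}\cap nI,\ j\leq k}b(nx-j)^2 ,
\]
where $Y$ is uniformly bounded and independent of $k$. For the $w$ in
this sum we have $s_w=\pm s$. Thus $\partial_\theta s_w$ has a
constant sign $\varsigma_w$ on $w^{-1}B$, and $\varsigma_1=\varsigma$.

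Let $y\in\mathbb{R}$ and $\nu\in\mathcal{P}$ satisfy
$\varsigma_wy\ip{\theta}{\nu}\leq0$. Then
$|y\nabla s_w-\nu|\gtrsim|y|+|\nu|$ on $w^{-1}B$: use the component
along $\theta$ if $|\nu|\lesssim|y|$, and the size of $\nu$ otherwise.
The Fourier coefficient of $\zeta_w^2e^{iys_w}$ at such $\nu$
therefore decays faster than any power of $|y|+|\nu|$. Hence,
uniformly on $\T$,
\[
\Theta(\zeta_w^2e^{iys_w})=\tfrac12\varsigma_w\sgn(y)\,\zeta_w^2e^{iys_w}
+O((1+|y|)^{-2}).
\]
Integrate this against the Fourier transform of $B_k$, which is
bounded because $\|B_k\|_{L^1}\lesssim1$. We obtain
\[
\Theta\bigl(\zeta_w^2B_k(s_w)\bigr)=
\tfrac i2\,\varsigma_w\,\zeta_w^2\,\widetilde B_k(s_w)+O(1),\qquad
\widetilde B_k(x)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{B_k(x')}{x-x'}\,dx' .
\]

On $\supp g_k$ we have $\zeta_1=1$, $\zeta_w=0$ for $w\neq1$, and
$k\leq ns\leq k+1$. The Hilbert transform of $b^2$ is bounded and
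equals $2/x+O(x^{-2})$ for large $x$. The sum defining $B_k$ has
$\asymp n$ terms, because $s(B)$ is a compact subset of $I$. Thus
$\widetilde B_k(s)=2\log n+O(1)$ on $\supp g_k$. Since
$\varepsilon^2\log n=\tau$, we arrive at
\[
\sigma[\Xi_k]=e^{-i\varsigma\tau}\,e^{-\varepsilon^2\Theta Y}\,
(1+O(\varepsilon^2))\qquad\text{on }\supp g_k .
\]
Also $\|e^{-\varepsilon^2\Theta Y}-1\|_2\lesssim\varepsilon^2$.
Insert this in \eqref{Fk} and sum \eqref{Zgk} over $k$. The result is
\[
\Bigl\|Z_t\A\sum_kg_k-e^{-i\varsigma\tau}
\A\Bigl(\sigma[\Delta_0]\sum_kg_k\Bigr)\Bigr\|\longrightarrow0 .
\]
The proposition follows from \eqref{rest} and the unitarity of $Z_t$,
on letting $d\to0$. \qed

\subsection{Proof of Theorem \ref{sharp:thm}}\label{sec6.4}
For fixed $t$, the vector $Z_t[\Delta]\A g$ depends continuously on
$\log\Delta\in L^\infty$. Indeed, each $\Psi_\lambda$ does, and $U$ is
unitary.

Start from $\Delta^{(0)}=1$, and suppose that a smooth weight
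function $\Delta^{(m-1)}$ has been chosen. Put
$\phi_m=\A(\sigma[\Delta^{(m-1)}]g)$. By Theorem \ref{wave:thm} there
is a time $t'_m\geq m$ such that
\begin{equation}\label{good}
\|Z_{t_m'}[\Delta]\A g-\phi_m\|<1/m
\end{equation}
for $\Delta=\Delta^{(m-1)}$. By Proposition \ref{phase:prp}, for every
sufficiently large $t_m$ we have
\begin{equation}\label{bad}
\|Z_{t_m}[\Delta]\A g-e^{-i\varsigma\tau}\phi_m\|<1/m
\end{equation}
for $\Delta=\Delta^{(m)}:=\Delta^{(m-1)}\Upsilon_{t_m}$. Each of these
inequalities persists in an $L^\infty$-neighborhood of the weight for
which it was obtained. By \eqref{size}, we may let $t_m$ grow so fast
that $\log t_{m+1}\geq4\log t_m$ and that all the inequalities hold
for the uniform limit
\[
\Delta=\prod_{m\geq1}\Upsilon_{t_m}.
\]
This is a continuous weight function. By \eqref{lip},
$\phi_m\to\phi=\A(\sigma[\Delta]g)\neq0$. So $Z_t[\Delta]\A g$ tends
to $\phi$ along the times $t'_m$ and to $e^{-i\varsigma\tau}\phi$
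along the times $t_m$. It therefore has no limit for $t\to+\infty$.
To destroy the limit for $t\to-\infty$ as well, we use the data of
Section \ref{sec6.1} for $E$ at the odd stages and for $-E$ at the
even stages.

Finally, \eqref{size} gives
\[
\omega_\infty(r)\leq C\sum_m\Bigl(\frac{\tau}{\log t_m}\Bigr)^{1/2}
\min(1,rt_m).
\]
The terms with $t_m\geq r^{-1/2}$ sum to at most
$C(\tau/|\log r|)^{1/2}$, and the others to at most $C(\tau r)^{1/2}$.
Hence $\omega_\infty(r)^2|\log r|\leq C\tau$ for $r\leq\frac12$, and
it suffices to take $\tau$ small. \qed

\section{Application: Jacobi Matrices in the Szeg\H{o} Class}\label{sec7}
We now take $\R=BC_1$ and $E=\cos\xi$. Then $\Gamma=\{1,2,\ldots\}$,
$\mathbf{A}=(0,\pi)$ and $a_\lambda=2i\sin\lambda\xi$, so that $L$ and
$L^{(0)}$ are the Jacobi matrices $J$ and $J_0$ of the introduction.
The Szeg\H{o} mapping associates with $J$ the probability measure on
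the unit circle proportional to $\Delta(\xi)\sin^2\xi\,d\xi$. This
measure satisfies Szeg\H{o}'s condition, and the $\gamma_s$ in
\eqref{DY} are its Verblunsky coefficients.

\begin{corollary}[Insufficiency of the Szeg\H{o} Condition]\label{jac:cor}
For every $\epsilon>0$ there is a Jacobi matrix $J$ in the Szeg\H{o}
class, with purely absolutely continuous spectrum $[-1,1]$, such that
\[
\limsup_{n\to\infty}\ \log n\sum_{s\geq n}|\gamma_s|^2\leq\epsilon
\]
and neither of the wave operators for the pair $(J,J_0)$ exists.
\end{corollary}
\begin{proof}
Take $\Delta$ from Theorem \ref{sharp:thm}, normalized so that
$\int\log\Delta=0$. It suffices to show that, for large integers $n$,
\[
\sum_{s\geq n}|\gamma_s|^2\leq C\bigl(\omega_2(1/n)^2+1/n\bigr),
\]
with $C$ depending only on an upper bound for
$\|\log\Delta\|_\infty$.

Put $z=e^{i\xi}$ and $\mathcal{D}=\Delta\C$. Then $\mathcal{D}$ and
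$1/\mathcal{D}$ belong to $H^\infty$, with $|\mathcal{D}|^2=\Delta$
and $\mathcal{D}(0)=1$. Szeg\H{o}'s theorem and the extremal property
of the monic orthogonal polynomials \cite[Chapters 1 and 2]{sim} give
\[
\prod_{s\geq n}(1-|\gamma_s|^2)^{-1}=\min\|(1-z^2)\mathcal{D}P\|_2^2 ,
\]
where $P$ runs over the polynomials of degree at most $n$ with
$P(0)=1$. Take $P=P_1P_2$, where $P_2$ is a Jackson mean of
$1/\mathcal{D}$ of degree at most $n/2$ and
\[
P_1=\sum_{0\leq k<m}(1-k/m)z^{2k},\qquad m=\lfloor n/4\rfloor .
\]
By \eqref{lip}, the $L^2$-modulus of continuity of $1/\mathcal{D}$ is
$O(\omega_2)$, so Jackson's inequality gives
$\|\mathcal{D}P_2-1\|_2\lesssim\omega_2(1/n)$. The function
$(1-z^2)P_1=1-m^{-1}\sum_{k=1}^mz^{2k}$ is bounded by $2$ and lies at
$L^2$-distance $m^{-1/2}$ from $1$. Thus $F=(1-z^2)\mathcal{D}P$
satisfies
\[
\|F\|_2^2=1+\|F-1\|_2^2\leq1+C\bigl(\omega_2(1/n)^2+1/n\bigr).
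\]
Taking logarithms proves the claim.
\end{proof}

In particular, the limit $0$ in \eqref{DY} cannot be replaced by any
positive upper bound in the theorem of Denisov and Young.

\appendix
\section{Index of Notations}\label{appA}
\noindent
Section \ref{sec2.1}: $\R_0$, $\Gamma$, $\T$, $e^\nu$, $\A$,
$a_\lambda$, $\mathcal{H}$, $\hat{\mathcal{H}}$.

\noindent
Sections \ref{sec2.2}--\ref{sec2.4}: $\prec$, $\theta$, $\Theta$,
$\Delta$, $\omega_p$, $\sigma$, $\C$, $\Psi_\lambda$, $U$, $\F$, $E$,
$L$.

\noindent
Section \ref{sec3}: $w_\xi^\pm$, $\sigma_\pm$, $\Omega_\pm$,
$\hat{\mathcal{S}}$, $Z_t$.

\noindent
Section \ref{sec4}: $n$, $D$, $Q_K$, $\Delta_n$, $U_n$, $\sigma_n$;
below, above, slow, $n$-smooth, deep.

\noindent
Section \ref{sec5}: $f$, $\varepsilon_p$, $\Lambda$, $c$, $\eta$, $X$,
$H$, $h$, $f^{\ell,x}$, $J_\ell$.

\noindent
Section \ref{sec6}: $s$, $\tau$, $r_p$, $z_p$, $\Upsilon_t$,
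$\Gamma_k$, $O_k$, $\Xi_k$, $F_k$.

\end{document}
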